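\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\ve}{\varepsilon}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\tv}{\tilde{\mathbf{v}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Qf}{Q_\ell^{\mathrm{flux}}}
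\newcommand{\Si}{\Sigma_\ell^{\mathrm{inert}*}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1:}}

\title{A Short Proof of the Onsager Singularity Theorem\\ for Compressible Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Drivas and Eyink showed that a bounded weak solution of the compressible Euler equations has neither an entropy anomaly nor a kinetic energy cascade when the Besov exponents of its internal energy, density and velocity satisfy three inequalities, and that inviscid limits with this regularity do not dissipate. We give a short, self-contained proof of the whole theorem, for a general equation of state and the full range of exponents. The mollified densities of mass, momentum and energy are exactly those of a non-ideal fluid, whose stress and heat flux are given by the moment formulas of kinetic theory. The textbook entropy balance therefore applies to them, and its two production terms are bounded by the Cauchy--Schwarz inequality. The same balance handles the inviscid limit. The argument also shows that entropy conservation requires no regularity in time, and that the limiting dissipation measures need not be assumed to exist.
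\end{abstract}

\section{Introduction}

Onsager \cite{Onsager} asserted in 1949 that an ideal incompressible fluid can lose kinetic energy only if its velocity has H\"older exponent at most $1/3$. Rigorous versions were supplied by Eyink \cite{Eyink}, Constantin et al.\ \cite{CET} and Duchon \& Robert \cite{DR}, and Isett \cite{Isett} showed that the exponent cannot be lowered. For barotropic compressible flow the conservation statement is due to Feireisl et al.\ \cite{FGSW}, and a convex integration counterpart has recently been obtained by Mao \& Qu \cite{MQ}. When the total energy obeys its own conservation law, the quantity at risk is the thermodynamic entropy. The singularity theorem for that case was proved by Drivas \& Eyink \cite[Theorem 3]{DE}; see \cite{ED} for its physical interpretation. It allows smoothness of the velocity to compensate for roughness of the thermodynamic fields, whose exponents may lie well below $1/3$. Short arguments valid for general conservation laws were later found by Gwiazda et al.\ \cite{GMS} and Bardos et al.\ \cite{BGSTW1,BGSTW2}. For the present system, however, these require regularity $1/3$ of every field, and they do not treat the energy flux or the inviscid limit. To our knowledge, the original proof has remained the only one of the full statement.

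Here we derive that statement from a single classical identity. Let $\Gamma=\Omega\times(0,t_*)$, where $\Omega=\mathbb{R}^d$ or $\mathbb{T}^d$, $d\geq1$ and $t_*\leq\infty$. A fluid with mass density $\vr$, velocity $\bv$, internal energy density $u$, symmetric stress tensor $\bP$ and heat flux $\bq$ obeys
\begin{align}
\partial_t\vr+\nabla\cdot(\vr\bv)&=0, \label{mass}\\
\partial_t(\vr\bv)+\nabla\cdot(\vr\bv\bv+\bP)&=0, \label{mom}\\
\partial_tE+\nabla\cdot(E\bv+\bP\cdot\bv+\bq)&=0,\qquad E:=\tfrac12\vr|\bv|^2+u. \label{en}
\end{align}
We write $\nabla$ for the space gradient, $\bv\bv$ for $\bv\otimes\bv$, and $\Theta:=\nabla\cdot\bv$. The \emph{Euler system} is the case $\bP=p\bI$, $\bq=0$. The \emph{Navier--Stokes system} with parameter $\ve>0$ is the case $\bP=p\bI+\bT^\ve$, $\bq=\bq^\ve$, where
\[
\bT^\ve:=-\ve(2\eta\bS+\zeta\Theta\bI),\qquad \bq^\ve:=-\ve\kappa\nabla T,
\]
and $\bS$ is the traceless symmetric part of $\nabla\bv$. Its rates of viscous heating and entropy production are
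\begin{equation}\label{diss}
Q^\ve:=-\bT^\ve:\nabla\bv=\ve(2\eta|\bS|^2+\zeta\Theta^2),\qquad
\Sigma^\ve:=\frac{Q^\ve}{T}+\ve\kappa\frac{|\nabla T|^2}{T^2}.
\end{equation}
The pressure $p$, temperature $T>0$, chemical potential $\mu$, entropy density $s$ and transport coefficients $\eta,\zeta,\kappa\geq0$ are given functions of $(u,\vr)$. They satisfy the thermodynamic relations $T\rmd s=\rmd u-\mu\,\rmd\vr$ and $Ts=u+p-\mu\vr$. In terms of
\begin{equation}\label{potentials}
\beta:=\partial_us,\qquad \lambda:=-\partial_\vr s,\qquad \psi:=s-\beta u+\lambda\vr,
\end{equation}
these relations say that $\beta=1/T$, $\lambda=\mu/T$ and
\begin{equation}\label{gibbs}
\psi=\beta p.
\end{equation}

We use two hypotheses, both implied by those of \cite{DE}. The second is needed only for statements about inviscid limits.

\begin{ass}\label{A1}
The fields $u,\vr,\bv$ belong to $L^\infty(\Gamma)$, and $\vr\geq\vr_0>0$. The convex hull of the essential range of $(u,\vr)$ lies in a compact set $K$, and $s,p,T$ are $C^2$ on an open set $U\supset K$.
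\end{ass}

\begin{ass}\label{A2}
As $\ve\to0$, the fields $u,\vr,\bv$ are the limits in $L^1_{loc}(\Gamma)$ of smooth, uniformly bounded Navier--Stokes solutions $u^\ve,\vr^\ve,\bv^\ve$, with $(u^\ve,\vr^\ve)$ taking values in $K$. The coefficients $\eta,\zeta,\kappa$ are $C^1$ on $U$.
\end{ass}

For $0<\sigma\leq1$, a bounded function $f$ belongs to $B^{\sigma,\infty}_{r,loc}(\Gamma)$ if, for each open $O\subset\subset\Gamma$ and all small $Y\in\mathbb{R}^{d+1}$,
\begin{equation}\label{besov}
\|f(\cdot+Y)-f\|_{L^r(O)}\leq C_O|Y|^\sigma .
\end{equation}
An overbar denotes space-time mollification at scale $\ell$. Following \cite{DE}, we set
\[
p\circ\Theta:=\lim_{\ell\to0}\ol p\,\ol\Theta,\qquad p*\Theta:=\lim_{\ve\to0}p^\ve\Theta^\ve,
\]
whenever these limits exist as distributions. The energy flux $\Qf$ and the inertial entropy production $\Si$ of \cite{DE} are written out in \eqref{Qflux} and \eqref{Sinert} below. The singularity theorem then reads:

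\begin{theorem}\label{main}
Let $u,\vr,\bv$ satisfy Assumption \ref{A1}. Suppose that, for some $r\geq3$,
\[
u\in B^{\sigma^u,\infty}_{r,loc}(\Gamma),\qquad
\vr\in B^{\sigma^\vr,\infty}_{r,loc}(\Gamma),\qquad
\bv\in B^{\sigma^v,\infty}_{r,loc}(\Gamma),
\]
with exponents such that
\begin{equation}\label{exps}
2\min\{\sigma^u,\sigma^\vr\}+\sigma^v>1,\qquad
\min\{\sigma^u,\sigma^\vr\}+2\sigma^v>1,\qquad
3\sigma^v>1 .
\end{equation}
\begin{enumerate}
\item[(i)] If $u,\vr,\bv$ form a weak Euler solution, then $\Qf\to0$ and $\Si\to0$ in $L^{r/3}_{loc}(\Gamma)$ as $\ell\to0$. Moreover, $p\circ\Theta$ exists and is independent of the mollifier, and in the sense of distributions
\begin{align}
\partial_ts+\nabla\cdot(s\bv)&=0, \label{Es}\\
\partial_tu+\nabla\cdot(u\bv)&=-p\circ\Theta, \label{Eu}\\
\partial_t\big(\tfrac12\vr|\bv|^2\big)+\nabla\cdot\big((\tfrac12\vr|\bv|^2+p)\bv\big)&=p\circ\Theta. \label{Ek}
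\end{align}
\item[(ii)] If Assumption \ref{A2} holds, then $u,\vr,\bv$ form a weak Euler solution, $Q^\ve\to0$ and $\Sigma^\ve\to0$ in $L^1_{loc}(\Gamma)$, and $p*\Theta$ exists and equals $p\circ\Theta$.
\end{enumerate}
\end{theorem}

\begin{remark}
In the notation of \cite[Theorem 3]{DE}, part (i) gives $Q_{\rm flux}=\Sigma_{\rm flux}=0$, and part (ii) gives $Q=\Sigma=0$ and $p*\Theta=p\circ\Theta$. That paper describes $\Sigma_{\rm flux}$ both as the limit of $\Si$ and as the left side of \eqref{Es}. We prove directly that each vanishes. Its Assumption 3, that $Q^\ve$ and $\Sigma^\ve$ have distributional limits, is not required here.
\end{remark}

\begin{remark}
The proof in \cite{DE} develops six coarse-grained balance equations, two each for kinetic energy, internal energy and entropy, together with a calculus of cumulants that is used up to fourth order. Its key object is the ``intrinsic'' entropy $s(\ol u,\ol\vr)+\beta(\ol u,\ol\vr)k$, where $k$ is the unresolved kinetic energy. This is the first-order Taylor polynomial in $k$ of
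\[
s(\ol u+k,\ol\vr),
\]
and our simplification is to leave that function unexpanded. It is the true entropy of a smooth solution of \eqref{mass}--\eqref{en}, so its balance equation is already known. The production consists of a stress times a velocity gradient and a heat flux times a temperature gradient. Since the heat flux is a correlation with the velocity, both terms contain a velocity increment. This is why unequal exponents are allowed in \eqref{exps}.
\end{remark}

\begin{remark}
Several ingredients are borrowed, although every step is proved below. Estimation by increments is the method of \cite{CET}. Evaluating an entropy at the mollified conserved variables, and cutting it off outside the range of the solution, are both done in \cite{GMS}. Density-weighted averages are due to Favre \cite{Favre}. They were applied to energy cascade by Aluie \cite{Aluie}, and to Onsager's problem for variable-density incompressible flow by Leslie \& Shvydkoy \cite{LS}. Closest to our entropy identity is a two-term formula of Inversi \cite[\S2.2]{Inversi} for the energy defect of the isentropic system, where there is no heat flux. Our expressions for stress and heat flux imitate those of kinetic theory \cite{IK}, and temperatures that absorb unresolved kinetic energy are familiar in large-eddy simulation \cite{GAS}. From \cite{DE} itself we take the energy $\ol u+k$ and its balance, and the idea of controlling $\bT^\ve$, $\bq^\ve$ and $Q^\ve$ by the dissipation rates.
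\end{remark}

Our entropy production contains no time derivative. The same proof therefore yields a result for space regularity alone:

\begin{theorem}\label{space}
In Theorem \ref{main}, require \eqref{besov} only for spatial shifts $Y=(\by,0)$, and define $\Qf$ and $p\circ\Theta$ by mollification in space only. Then all of the conclusions, except the one concerning $\Si$, remain valid.
\end{theorem}

\begin{remark}
Space regularity is treated in \cite[Theorem 4]{DE} by converting it to space-time regularity. That step uses bounds uniform in time and replaces $\sigma^u$ and $\sigma^v$ by the least of the three exponents, so that all three must exceed $1/3$. Theorem \ref{space} retains the whole range \eqref{exps}, including for example $\sigma^u=\sigma^\vr=1/4$, $\sigma^v=3/5$.
\end{remark}

Section \ref{sec:bal} recalls the entropy balance of a non-ideal fluid, and section \ref{sec:cg} applies it to coarse-grained Euler solutions. Section \ref{sec:est} contains the estimates. Theorems \ref{main} and \ref{space} are proved in sections \ref{sec:pf1} and \ref{sec:pf2}.

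\section{Balance Equations for a Non-Ideal Fluid}\label{sec:bal}

We shall evaluate $s$ at states that may lie outside $U$. We therefore multiply $s$ and $p$ by a function in $C_c^\infty(U)$ that equals one near $K$, and define $\beta,\lambda,\psi$ on all of $\mathbb{R}^2$ by \eqref{potentials}. From now on $s,p\in C^2_c(\mathbb{R}^2)$ and $\beta,\lambda,\psi\in C^1_c(\mathbb{R}^2)$. Nothing has changed near $K$, and \eqref{gibbs} will be used only on $K$.

The following computation is classical (cf.\ \cite[\S49]{LL}). It involves no constitutive law for $\bP$ or $\bq$.

\begin{proposition}\label{prop:bal}
Let \eqref{mass}--\eqref{en} hold on an open set, with $u,\vr,\bv$ locally Lipschitz and with $\bP,\bq,\nabla\bP,\nabla\bq$ locally bounded. Then, with $s,\beta,\psi$ evaluated at $(u,\vr)$,
\begin{align}
\partial_tu+\nabla\cdot(u\bv+\bq)&=-\bP:\nabla\bv, \label{IE}\\
\partial_ts+\nabla\cdot(s\bv+\beta\bq)&=(\psi\bI-\beta\bP):\nabla\bv+\bq\cdot\nabla\beta . \label{ENT}
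\end{align}
\end{proposition}

\begin{proof}
The stated regularity justifies the product and chain rules. Let $D_t:=\partial_t+\bv\cdot\nabla$. Equations \eqref{mass} and \eqref{mom} give $D_t\vr=-\vr\Theta$ and $\vr D_t\bv=-\nabla\cdot\bP$, whence
\[
\partial_t\big(\tfrac12\vr|\bv|^2\big)+\nabla\cdot\big(\tfrac12\vr|\bv|^2\bv+\bP\cdot\bv\big)=\bP:\nabla\bv .
\]
Subtracting this from \eqref{en} gives \eqref{IE}, that is, $D_tu=-u\Theta-\nabla\cdot\bq-\bP:\nabla\bv$. Hence
\[
\partial_ts+\nabla\cdot(s\bv)=\beta D_tu-\lambda D_t\vr+s\Theta
=\psi\Theta-\beta\bP:\nabla\bv-\beta\nabla\cdot\bq .
\]
Adding $\nabla\cdot(\beta\bq)$ to both sides gives \eqref{ENT}.
\end{proof}

\section{Coarse-Grained Euler Equations}\label{sec:cg}

Let $u,\vr,\bv$ be a weak Euler solution satisfying Assumption \ref{A1}. Take any smooth $\cG\geq0$ of integral one, supported in the unit ball of $\mathbb{R}^{d+1}$, and put
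\[
\ol f(X):=\int\cG_\ell(Y)f(X+Y)\,\rmd Y,\qquad \cG_\ell(Y):=\ell^{-d-1}\cG(Y/\ell).
\]
The point $X=(\bx,t)$ ranges over a fixed open set $O\subset\subset\Gamma$, and $\ell$ is small. The densities $\ol\vr\geq\vr_0$, $\ol{\vr\bv}$ and $\ol E$ determine a velocity and an internal energy,
\begin{equation}\label{ustar}
\tv:=\frac{\ol{\vr\bv}}{\ol\vr},\qquad u^*:=\ol E-\frac{|\ol{\vr\bv}|^2}{2\ol\vr}.
\end{equation}
When working at a given point $X$, we write $\av{g}:=\ol g(X)$ and $\bw:=\bv-\tv(X)$. Thus $\bw$ is the field $\bv$ minus a constant vector, chosen so that
\begin{equation}\label{rest}
\av{\vr\bw}=0 .
\end{equation}
Define, at $X$,
\[
\bR:=\av{\vr\bw\bw},\qquad k:=\tfrac12\av{\vr|\bw|^2},\qquad
\bP_\ell:=\ol p\,\bI+\bR,\qquad
\bq_\ell:=\big\langle(u+p+\tfrac12\vr|\bw|^2)\bw\big\rangle .
\]

\begin{proposition}\label{prop:cg}
The fields $u^*,\ol\vr,\tv$ are a smooth solution of \eqref{mass}--\eqref{en} with stress $\bP_\ell$ and heat flux $\bq_\ell$. Moreover, $u^*=\ol u+k$.
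\end{proposition}

\begin{proof}
Substituting $\bv=\tv(X)+\bw$ and using \eqref{rest}, we find
\begin{equation}\label{moments}
\ol{\vr\bv\bv}=\ol\vr\,\tv\tv+\bR,\qquad
\ol E=\tfrac12\ol\vr|\tv|^2+\ol u+k,\qquad
\ol{(E+p)\bv}=\ol E\,\tv+\bP_\ell\cdot\tv+\bq_\ell .
\end{equation}
These identities show that $u^*=\ol u+k$ and that $\bP_\ell,\bq_\ell$ are smooth. Since mollification commutes with derivatives, it remains only to insert them into the mollified Euler equations.
\end{proof}

We may thus apply Proposition \ref{prop:bal} to $u^*,\ol\vr,\tv$.

\step{Entropy} Let $s_\ell,\beta_\ell,\psi_\ell$ be the values of $s,\beta,\psi$ at $(u^*,\ol\vr)$. Equation \eqref{ENT} reads
\begin{equation}\label{cgs}
\partial_ts_\ell+\nabla\cdot(s_\ell\tv+\beta_\ell\bq_\ell)=\Sigma_\ell
:=(\psi_\ell\bI-\beta_\ell\bP_\ell):\nabla\tv+\bq_\ell\cdot\nabla\beta_\ell .
\end{equation}

\step{Internal Energy} Since $\bP_\ell:\nabla\tv=\ol p\,\ol\Theta+\ol p\,\nabla\cdot(\tv-\ol\bv)+\bR:\nabla\tv$, equation \eqref{IE} reads
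\begin{equation}\label{cgu}
\partial_tu^*+\nabla\cdot\big(u^*\tv+\bq_\ell+\ol p\,(\tv-\ol\bv)\big)=\Qf-\ol p\,\ol\Theta,
\end{equation}
where
\begin{equation}\label{Qflux}
\Qf:=(\tv-\ol\bv)\cdot\nabla\ol p-\bR:\nabla\tv .
\end{equation}

The quantity $\Si$ is needed only because Theorem \ref{main} makes a claim about it. With $\tau(f,g):=\ol{fg}-\ol f\,\ol g$ and $\ul h:=h(\ol u,\ol\vr)$, it is
\begin{equation}\label{Sinert}
\begin{split}
\Si:={}&\ul\beta\,\big[\Qf-(\ol p-\ul p)\,\ol\Theta\big]+k\,(\partial_t+\tv\cdot\nabla)\ul\beta\\
&+\big[\tau(u+p,\bv)+\tfrac12\av{\vr|\bw|^2\bw}\big]\cdot\nabla\ul\beta-\tau(\vr,\bv)\cdot\nabla\ul\lambda .
\end{split}
\end{equation}

\begin{remark}
Formulas \eqref{Qflux} and \eqref{Sinert} are the definitions of \cite[\S5]{DE} with terms collected. Indeed, $\tv-\ol\bv=\tau(\vr,\bv)/\ol\vr$. Also, cumulants of orders two and three are central moments, so the expressions $\ol\vr\,\tilde\tau(\bv,\bv)$ and $\ol\vr\,\tilde\tau(v_i,v_i,\bv)$ used there are $\bR$ and $\av{\vr|\bw|^2\bw}$.
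\end{remark}

\section{Commutator Estimates}\label{sec:est}

All estimates in this section hold at a single point $X$, with constants independent of $X$ and $\ell$. Modify $W:=(u,\vr,\bv)$ on a null set so that it takes all its values in its essential range. By a \emph{state function} we mean a Lipschitz function of $W$ on that compact set, such as $\vr$, $\vr\bv$, $E$ or $p$. Put
\begin{equation}\label{norm}
\|g\|:=\Big(\ell^{-d-1}\int_{|Y|<\ell}|g(X+Y)|^2\,\rmd Y\Big)^{1/2},\qquad
\delta_W:=\|W-W(X)\|,\qquad \delta_v:=\|\bv-\bv(X)\|,
\end{equation}
so that $\delta_v\leq\delta_W\leq C$. Let $\partial$ be any first derivative in space or time. Because $|\cG_\ell|+\ell|\partial\cG_\ell|\leq C\ell^{-d-1}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|\av{g}|+\ell\,|\partial\ol g(X)|\leq C\|g\|,\qquad |\av{gh}|\leq C\|g\|\,\|h\| .
\end{equation}

\begin{proposition}\label{prop:est}
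For each state function $f$, the following bounds hold at $X$:
\begin{gather}
|\ol f-f|+\ell|\partial\ol f|+\ell|\partial u^*|\leq C\delta_W, \label{e1}\\
|\tv-\bv|+\ell|\partial\tv|+\ell|\partial\ol\bv|\leq C\delta_v,\qquad
|\bR|+k+|\av{\vr|\bw|^2\bw}|\leq C\delta_v^2, \label{e2}\\
|\tv-\ol\bv|+|\tau(f,\bv)|+|\bq_\ell|\leq C\delta_W\delta_v, \label{e3}\\
|\ol p-\ul p|+|\psi_\ell\bI-\beta_\ell\bP_\ell|\leq C\delta_W^2. \label{e4}
\end{gather}
\end{proposition}

\begin{proof}
For \eqref{e1}, apply \eqref{CS} to $g=f-f(X)$, which has $\|g\|\leq C\delta_W$. The bound on $\partial u^*$ then follows by differentiating \eqref{ustar}.

For \eqref{e2}, note that $\ol\vr\,(\tv-\bc)=\ol{\vr(\bv-\bc)}$ for every constant vector $\bc$. Taking $\bc=\bv(X)$ gives $|\tv-\bv|\leq C\delta_v$ at $X$, and therefore
\[
\|\bw\|\leq C\delta_v .
\]
Differentiating the same identity and taking $\bc=\tv(X)$ gives $\ol\vr\,\partial\tv=\partial\,\ol{\vr\bw}$ at $X$. Also $\partial\ol\bv=\partial\ol\bw$. As $\vr$ and $\bw$ are bounded, the rest of \eqref{e2} follows from \eqref{CS}.

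For \eqref{e3}, let $g=f-\vr f(X)/\vr(X)$. This vanishes at $X$, so $|g|\leq C|W-W(X)|$. By \eqref{rest} and \eqref{CS},
\[
|\av{f\bw}|=|\av{g\bw}|\leq C\delta_W\delta_v .
\]
The choice $f=1$ bounds $\av{\bw}=\ol\bv-\tv$. The bound on $\tau(f,\bv)=\av{f\bw}-\ol f\av{\bw}$ follows. The choice $f=u+p$, together with \eqref{e2}, bounds $\bq_\ell$.

For \eqref{e4}, put $z=(u,\vr)$ and expand $p(z)$ about $\av{z}$ by Taylor's theorem. The linear term averages to zero, so
\[
|\ol p-\ul p|\leq C\|z-\av{z}\|^2\leq C\delta_W^2,
\]
where we used \eqref{e1}. Next, $\beta$ and $\psi$ are Lipschitz, $u^*=\ol u+k$ and $\bP_\ell=\ol p\,\bI+\bR$. By \eqref{e2}, $\psi_\ell\bI-\beta_\ell\bP_\ell$ therefore differs from $(\ul\psi-\ul\beta\,\ol p)\bI$ by at most $C\delta_v^2$. Finally, $\av{z}\in K$ by Assumption \ref{A1}, so \eqref{gibbs} gives $\ul\psi-\ul\beta\,\ol p=\ul\beta\,(\ul p-\ol p)$, which has just been bounded.
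\end{proof}

\begin{corollary}\label{cor}
At every point of $O$,
\[
|\Sigma_\ell|+|\Qf|+|\Si|\leq C\,\delta_W^2\,\delta_v/\ell .
\]
\end{corollary}

\begin{proof}
Up to bounded factors, the terms in \eqref{cgs}, \eqref{Qflux} and \eqref{Sinert} that define these quantities are of two kinds. In the first, $\nabla\tv$ or $\ol\Theta$, of size $\delta_v/\ell$, multiplies $\psi_\ell\bI-\beta_\ell\bP_\ell$, $\bR$ or $\ol p-\ul p$, of size $\delta_W^2$. In the second, a derivative of $\beta_\ell$, $\ol p$, $\ul\beta$ or $\ul\lambda$, of size $\delta_W/\ell$ by \eqref{e1} and the chain rule, multiplies $\bq_\ell$, $\tv-\ol\bv$, $\tau(f,\bv)$, $k$ or $\av{\vr|\bw|^2\bw}$, of size $\delta_W\delta_v$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:pf1}

We begin with part (i), working on an arbitrary open $O\subset\subset\Gamma$.

\step{Fluxes} Let $\sigma:=\min\{\sigma^u,\sigma^\vr,\sigma^v\}$. The first and third inequalities in \eqref{exps} give $2\sigma+\sigma^v>1$. By Minkowski's integral inequality in $L^{r/2}(O)$ and \eqref{besov},
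\[
\|\delta_W\|_{L^r(O)}^2\leq\ell^{-d-1}\int_{|Y|<\ell}\|W(\cdot+Y)-W\|_{L^r(O)}^2\,\rmd Y\leq C\ell^{2\sigma},
\]
and likewise $\|\delta_v\|_{L^r(O)}\leq C\ell^{\sigma^v}$. Corollary \ref{cor} and H\"older's inequality now give
\begin{equation}\label{rate}
\big\|\,|\Sigma_\ell|+|\Qf|+|\Si|\,\big\|_{L^{r/3}(O)}\leq C\ell^{2\sigma+\sigma^v-1}\longrightarrow0 .
\end{equation}

\step{Entropy and Energy Balances} Since $\delta_W\to0$ in $L^1(O)$, the bounds \eqref{e1}--\eqref{e3} show that
\[
u^*=\ol u+k\to u,\qquad \ol\vr\to\vr,\qquad \tv\to\bv,\qquad \ol\bv\to\bv,\qquad \bq_\ell\to0
\]
in $L^1(O)$. These fields are uniformly bounded, so products and Lipschitz functions of them converge as well. Letting $\ell\to0$ in \eqref{cgs} and using \eqref{rate}, we obtain \eqref{Es}. In the same way, \eqref{cgu} shows that $\ol p\,\ol\Theta$ converges as a distribution to $-\partial_tu-\nabla\cdot(u\bv)$, whatever the choice of $\cG$. This is \eqref{Eu}, and subtracting it from the Euler equation for $E$ gives \eqref{Ek}. Part (i) is proved.

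\step{Inviscid Limit} Now let Assumption \ref{A2} hold, and apply Proposition \ref{prop:bal} to the Navier--Stokes solutions. Their states lie in $K$, where $\psi=\beta p$ and $\beta=1/T$, so
\begin{align}
\partial_tu^\ve+\nabla\cdot(u^\ve\bv^\ve+\bq^\ve)&=Q^\ve-p^\ve\Theta^\ve, \label{NSu}\\
\partial_ts^\ve+\nabla\cdot(s^\ve\bv^\ve+\beta^\ve\bq^\ve)&=\Sigma^\ve. \label{NSs}
\end{align}
Because $\eta,\zeta,\kappa,T$ are bounded on $K$, the definitions \eqref{diss} imply
\begin{equation}\label{control}
0\leq Q^\ve\leq C\Sigma^\ve,\qquad |\bT^\ve|^2+|\bq^\ve|^2\leq C\ve\,\Sigma^\ve .
\end{equation}
Test \eqref{NSs} with $\varphi^2$, where $\varphi\in C_c^\infty(\Gamma)$. By \eqref{control} and Cauchy--Schwarz, the finite number $I^\ve:=\int\varphi^2\Sigma^\ve$ satisfies
\[
I^\ve=-\int s^\ve(\partial_t+\bv^\ve\cdot\nabla)\varphi^2-2\int\varphi\,\beta^\ve\bq^\ve\cdot\nabla\varphi
\leq C_\varphi\big(1+\sqrt{\ve I^\ve}\,\big).
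\]
Thus $\Sigma^\ve$ stays bounded in $L^1_{loc}$ as $\ve\to0$, and \eqref{control} gives $\bT^\ve,\bq^\ve\to0$ in $L^2_{loc}$. The other densities and fluxes in \eqref{mass}--\eqref{en}, \eqref{NSu} and \eqref{NSs} are locally Lipschitz functions of the uniformly bounded fields $u^\ve,\vr^\ve,\bv^\ve$, so they converge in $L^1_{loc}$. Hence $u,\vr,\bv$ form a weak Euler solution and, as distributions,
\begin{equation}\label{limits}
\Sigma^\ve\to\partial_ts+\nabla\cdot(s\bv),\qquad
Q^\ve-p^\ve\Theta^\ve\to\partial_tu+\nabla\cdot(u\bv).
\end{equation}

\step{Dissipative Anomalies} By part (i), the two limits in \eqref{limits} are $0$ and $-p\circ\Theta$. Since $\Sigma^\ve\geq0$, it follows that $\Sigma^\ve\to0$ in $L^1_{loc}$, and then $Q^\ve\to0$ in $L^1_{loc}$ by \eqref{control}. Therefore $p^\ve\Theta^\ve\to p\circ\Theta$, which completes part (ii). \hfill$\Box$

\section{Proof of Theorem \ref{space}}\label{sec:pf2}

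Let the overbar now denote mollification in space only. The mollified Euler equations hold as distributions, and their densities and fluxes have bounded space derivatives for each fixed $\ell$. The equations then show that $\ol\vr$, $\ol{\vr\bv}$ and $\ol E$ have bounded time derivatives too. By \eqref{ustar}, the fields $u^*,\ol\vr,\tv$ agree almost everywhere with Lipschitz functions. By \eqref{moments}, $\bP_\ell$ and $\bq_\ell$ are bounded and have bounded space gradients. This is the regularity required in Proposition \ref{prop:bal}, so \eqref{cgs} and \eqref{cgu} remain valid.

In \eqref{norm}, integrate over the spatial ball $|\by|<\ell$ at fixed time, with the factor $\ell^{-d}$ in place of $\ell^{-d-1}$. Then \eqref{CS} and Proposition \ref{prop:est} hold for space derivatives $\partial$, with the same proofs. No other derivatives occur in $\Sigma_\ell$ or $\Qf$, so both obey the bound of Corollary \ref{cor}. Section \ref{sec:pf1} now applies with $\Si$ omitted, and it uses \eqref{besov} only for spatial shifts. \hfill$\Box$

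\end{document}
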